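\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}
\title{A short solution of partially directed paths in a wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Janse van Rensburg, Prellberg and Rechnitzer showed that partially directed paths in the wedges $|Y|\le pX$ and $0\le Y\le pX$ have growth constant $1+\sqrt2$. For $p=1$ they found the generating functions, by composing the algebraic roots of a kernel infinitely often and simplifying the result. We give short proofs of these results. Both wedges are solved by one identity, which records where a free path first leaves the wedge. In a suitable variable this identity is a first order recurrence, and no roots have to be composed. The solution includes the position of the endpoint. It also yields the asymptotic number of paths in both wedges, and, in the symmetric wedge, a finite formula for the paths ending at any given vertex.
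\end{abstract}

\section{Introduction}

Lattice paths confined by walls are classical objects of enumeration, and they serve as solvable models of polymers in restricted geometries \cite{V98}. The usual route through such a problem leads from a recurrence to a generating function, and from there to asymptotics. The length of the route can depend heavily on the choice of variable. For example, the Dyck path equation $C=1+tC^2$ gives a square root in $t$, but its solution is just $C=1+s$ when $t=s/(1+s)^2$.

In this paper we choose the variable with similar care for partially directed paths in a wedge. Janse van Rensburg, Prellberg and Rechnitzer \cite{JPR} solved two such models by the iterated kernel method. They set up an equation in two catalytic variables, cancel its kernel along an infinite sequence of composed algebraic roots, and then find closed forms for these compositions and for products built from them. The asymmetric model needs two interlaced families of roots and several pages of simplification. The proof below needs none of these calculations.

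\subsection{Partially directed paths}

A \emph{partially directed path} starts at the origin, takes unit steps east, north or south, and visits no vertex twice. It is therefore a sequence of vertical runs, possibly empty, separated by east steps. Let $x$ mark east steps, $y$ vertical steps and $z$ the final height, and put $q=y^2$. Non-empty north runs, non-empty south runs and arbitrary runs are counted by
\begin{equation}\label{runs}
\alpha=\frac{yz}{1-yz},\qquad \beta=\frac{y/z}{1-y/z},\qquad
\lambda=1+\alpha+\beta=\frac{1-q}{(1-yz)(1-y/z)} .
\end{equation}
Unconfined paths have generating function $\lambda/(1-x\lambda)$. If $c_n$ is the number of them with $n$ steps, then
\begin{equation}
\sum_{n\ge0}c_nt^n=\frac{1+t}{1-2t-t^2},\qquad c_n\sim\tfrac12\mu^{n+1},\qquad\text{where }\mu=1+\sqrt2 .
\end{equation}
We write $\rho=1/\mu=\sqrt2-1$, so that $1-\rho^2=2\rho$ and $(1+\rho)^2=2$.

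\subsection{Paths in wedges}

For real $p>0$, consider the symmetric and asymmetric wedges
\[
\mathcal V_p=\{(X,Y)\in\mathbb Z^2: |Y|\le pX\},\qquad
\mathcal W_p=\{(X,Y)\in\mathbb Z^2: 0\le Y\le pX\}.
\]
Let $v_{p,n}$ and $w_{p,n}$ be the numbers of $n$-step partially directed paths in them. We prove the three main results of \cite{JPR}.
\begin{itemize}
\item Both sequences have growth constant $\mu$ for every $p>0$ (Theorem~\ref{growth}).
\item For $p=1$ the generating functions, in all variables, are explicit theta-like series (Propositions~\ref{sym} and~\ref{asym}, with equation~\eqref{G}).
\item For $p=1$ the numbers of paths satisfy
\begin{align}
v_{1,n}&=A_0\mu^n+\frac{5^{n/2}}{(n+1)^{3/2}}\bigl(A_1+(-1)^nA_2+O(1/n)\bigr),\label{vas}\\
w_{1,n}&=\frac{\mu^n}{\sqrt{n+1}}\bigl(B_0+O(1/n)\bigr),\label{was}
\end{align}
with explicit constants (Propositions~\ref{symas} and~\ref{asymas}).
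\end{itemize}
In the September 2006 version of \cite{JPR}, whose numbering we use, equation~\eqref{was} depends on an unproved uniform error bound. Our proof is unconditional.

Paths ending on a sloping wall can also be counted by a second route. Rubey \cite{Rubey} and Poznanovi\'c \cite{Poz} gave bijections from such paths in $\mathcal V_1$ to matchings, which are counted by the Touchard--Riordan formula \cite{Tou,Rio}. Bijections of Rubey and of Nadeau \cite{Rubey} send such paths in $\mathcal W_1$ to permutations, for which there is an analogous formula \cite{CJPR}. That route requires both a bijection and a separate evaluation, and we use neither.

Our ingredients have precedents. The exit identity of Section~\ref{fe} is a form of Wald's identity \cite{Wald}. Algebraically it amounts to cancelling a kernel, as in \cite{JPR}, where geometric progressions in $q$ emerge at the end of the simplification. Parametrising a kernel of genus zero to obtain a $q$-difference equation is an established technique for walks in the quarter plane \cite{FIM,DHRS}, and the substitution $s/(1+s)^2$ is familiar from the Touchard--Riordan formula \cite{Prod}. The alternating series is a lattice counterpart of Doob's formula for Brownian motion in a wedge \cite{Doob}. What we add is the observation that, for these models, the odds against a south run form a variable in which both wedges can be solved by inspection.

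Section~\ref{gr} treats the growth constant. The exact solution occupies Sections~\ref{fe}, \ref{symsol} and~\ref{asymsol} and uses no outside result. The asymptotics use one standard transfer theorem.

\section{Growth constants in wedges}\label{gr}

We keep a path inside a strip by reflecting short pieces of it. Devices of this kind are standard for self-avoiding walks \cite{HW85,MS93}.

\begin{theorem}\label{growth}
For every real $p>0$, $\ \lim_{n\to\infty}v_{p,n}^{1/n}=\lim_{n\to\infty}w_{p,n}^{1/n}=1+\sqrt2$.
\end{theorem}

\begin{proof}
Since $w_{p,n}\le v_{p,n}\le c_n$, we only need a lower bound on $w_{p,n}$. Fix $m\ge1$ and put $K=\lceil 4m/p\rceil$, so that $\mathcal W_p$ contains the half-strip $X\ge K$, $0\le Y\le4m$. A \emph{block} is an east step followed by any $m$-step partially directed path.

Walk east to $(K,0)$ and north to $(K,2m)$, and then append blocks. At height at most $2m$, choose a block with net rise $\ge0$; otherwise choose one with net rise $\le 0$. By reflection there are always at least $c_m/2$ choices. Every block starts at a height in $[m,3m]$, so the path stays in the half-strip. Padding with east steps gives
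\[
w_{p,n}\ge (c_m/2)^{\lfloor (n-K-2m)/(m+1)\rfloor}\qquad(n\ge K+2m).
\]
Hence $\liminf w_{p,n}^{1/n}\ge(c_m/2)^{1/(m+1)}$, which tends to $\mu$ as $m\to\infty$.
\end{proof}

\section{Functional equations for paths in wedges}\label{fe}

\subsection{Adding a column}

Fix one of the wedges, and let $L_n\le h\le R_n$ be the heights of its vertices in the column $X=n$. Let $g_n(h)$ count the paths ending at $(n,h)$, with weight $y$ per vertical step. Put
\[
G_n=\sum_h g_n(h)z^h,\quad G(x,z)=\sum_{n\ge0}G_nx^n,\quad
U(x)=\sum_{n\ge0}g_n(R_n)x^n,\quad D(x)=\sum_{n\ge0}g_n(L_n)x^n .
\]
The intervals $[L_n,R_n]$ are nested, so
\begin{equation}\label{rec}
g_n(h)=\sum_j y^{|h-j|}g_{n-1}(j)\qquad(L_n\le h\le R_n).
\end{equation}
This includes $n=0$ if we set $g_{-1}(j)=\delta_{j,0}$ and $G_{-1}=1$.

For $L\le R$ and $L-1\le j\le R+1$ we have the identity of rational functions
\begin{equation}\label{geo}
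\sum_{h=L}^{R}y^{|h-j|}z^h=\lambda z^j-\alpha\,y^{R-j}z^R-\beta\,y^{j-L}z^L .
\end{equation}
Indeed, for $0<y<|z|<1/y$ the sum over all integers $h$ is $\lambda z^j$, and the subtracted terms are its two tails. Take $L=L_n$ and $R=R_n$, multiply by $g_{n-1}(j)$ and sum over $j$. By \eqref{rec},
\begin{equation}\label{step}
\lambda G_{n-1}=G_n+\alpha\,g_n(R_n)z^{R_n}+\beta\,g_n(L_n)z^{L_n}.
\end{equation}
In words, a new run stays in the wedge, or leaves through the top, or leaves through the bottom.

When $p=1$ we have $R_n=n$ and $L_n=-\sigma n$, where $\sigma=1$ for $\mathcal V_1$ and $\sigma=0$ for $\mathcal W_1$. Multiplying \eqref{step} by $x^n$ and summing gives
\begin{equation}\label{G}
G(x,z)=\frac{\lambda-\alpha\,U(xz)-\beta\,D(xz^{-\sigma})}{1-x\lambda}.
\end{equation}
So it is enough to find $U$ and $D$. The series of \cite{JPR} in which $a$ and $b$ mark the distances of the endpoint from the upper and lower walls is $G(xab^\sigma,b/a)$. For any $p$, the same summation with $z=1$ and $x=y=t$ gives the length generating function
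\begin{equation}\label{len}
G(t,1)=\frac{1+t-tU(t)-tD(t)}{1-2t-t^2}.
\end{equation}

\subsection{The exit identity}

Let $p=1$. Divide \eqref{step} by $\lambda^{n+1}$ and sum over $0\le n\le M$. The sum telescopes to
\begin{equation}\label{tel}
1=\frac{G_M}{\lambda^{M+1}}
+\frac\alpha\lambda\sum_{n=0}^M g_n(R_n)\Bigl(\frac z\lambda\Bigr)^{n}
+\frac\beta\lambda\sum_{n=0}^M g_n(L_n)\Bigl(\frac{z^{-\sigma}}\lambda\Bigr)^{n}.
\end{equation}
If runs are drawn independently, with rise $j$ having probability $y^{|j|}z^j/\lambda$, then the three terms are the probabilities of survival, of exit at the top, and of exit at the bottom.

A run goes south with probability $\beta/\lambda$. We take the odds against this event as our variable $s$; that is, we substitute
\begin{equation}\label{sub}
z=\frac{y(1+s)}{1+qs},\qquad\text{so that}\qquad
1-yz=\frac{1-q}{1+qs},\quad 1-\frac yz=\frac{(1-q)s}{1+s}.
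\end{equation}
Define
\[
\phi(s)=\frac{(1-q)s}{y(1+s)^2},\qquad \psi(s)=\frac{(1-q)s}{(1+s)(1+qs)} .
\]
Then \eqref{runs} gives
\begin{equation}\label{table}
\frac1\lambda=\psi(s),\qquad
\frac\beta\lambda=\frac1{1+s},\qquad
\frac1{z\lambda}=\phi(s),\qquad
\frac\alpha\lambda=\frac{qs}{1+qs},\qquad
\frac z\lambda=\phi(qs).
\end{equation}
The point is that the two sloping walls involve the same function $\phi$, evaluated at $s$ and at $qs$.

\begin{lemma}\label{exit}
The following identities hold in $\mathbb Q(y)[[s]]$. In $\mathcal V_1$ we have $U=D$ and
\begin{equation}\label{e1}
1=\frac{qs}{1+qs}\,U(\phi(qs))+\frac1{1+s}\,U(\phi(s)).
\end{equation}
In $\mathcal W_1$ we have
\begin{align}
1&=\frac{qs}{1+qs}\,U(\phi(qs))+\frac1{1+s}\,D(\psi(s)),\label{e2}\\
1&=\frac1{1+s}\,U(\phi(s))+\frac{qs}{1+qs}\,D(\psi(s)).\label{e3}
\end{align}
\end{lemma}

\begin{proof}
Both $z$ and $1/z$ are power series in $s$, $G_M$ is a Laurent polynomial in $z$, and $1/\lambda=O(s)$. So the first term on the right of \eqref{tel} is $O(s^{M+1})$. Letting $M\to\infty$ gives \eqref{e2}, and also \eqref{e1}, since $U=D$ in $\mathcal V_1$ by symmetry. For \eqref{e3}, substitute for $z$ the reciprocal of the value in \eqref{sub}. This fixes $\lambda$ and exchanges $\alpha$ and $\beta$.
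\end{proof}

To return to the variable $x$, we use the series $\xi$ and $\eta$ with $\phi(\xi)=\psi(\eta)=x$. They are defined by
\begin{equation}\label{inv}
\xi=\frac{xy}{1-q}(1+\xi)^2,\qquad \eta=\frac{x}{1-q}(1+\eta)(1+q\eta),
\end{equation}
and they lie in $x\,\mathbb N[[x,y]]$. At $x=y=t$, solving these quadratics gives $\xi=P/t$ and $\eta=Q/t^3$, where
\begin{equation}\label{PQ}
P=\frac{1-3t^2-\sqrt{(1-t^2)(1-5t^2)}}{2t},\qquad
Q=\frac{1-t-t^2-t^3-\sqrt{(1-t^4)(1-2t-t^2)}}{2}.
\end{equation}

\section{Solving the symmetric case}

\subsection{The generating function}\label{symsol}

Put $\Phi(s)=U(\phi(s))/(1+s)$. Equation~\eqref{e1} reads
\[
\Phi(s)=1-qs\,\Phi(qs).
\]
So $\Phi$ has constant term $1$, and its coefficient of $s^k$ is $-q^k$ times that of $s^{k-1}$. Setting $s=\xi$ and using \eqref{len}, we obtain the following result, which contains \cite[Proposition~4.1]{JPR}.

\begin{prop}\label{sym}
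The generating function of paths in $\mathcal V_1$ is given by \eqref{G} with
\begin{equation}\label{Usym}
U(x)=D(x)=(1+\xi)\sum_{k\ge0}(-1)^kq^{k(k+1)/2}\xi^k .
\end{equation}
In particular,
\[
\sum_{n\ge0}v_{1,n}t^n=\frac{1+t}{1-2t-t^2}
-\frac{1-t^2-\sqrt{(1-t^2)(1-5t^2)}}{t(1-2t-t^2)}\sum_{k\ge0}(-1)^kt^{k^2}P^k .
\]
\end{prop}

\subsection{Asymptotics}\label{symasec}

We use the following case of singularity analysis \cite{FO}, \cite[Theorem~VI.5]{FS}. Let $F$ be analytic in a disc about $0$ of radius greater than $r$, slit radially outwards from finitely many points $\tau$ with $|\tau|=r$. Suppose that near each $\tau$ it is a convergent series $\sum_{j\ge-1}f_j\epsilon^j$ in $\epsilon=(1-t/\tau)^{1/2}$. Then $[t^n]F$ is the sum over these points of
\begin{equation}\label{transfer}
\tau^{-n}\left(\frac{f_{-1}}{4^n}\binom{2n}{n}-\frac{f_1}{2\sqrt{\pi n^3}}+O(n^{-5/2})\right).
\end{equation}

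\begin{prop}\label{symas}
Let $J=\sum_{k\ge0}(-1)^k(2k+1)5^{-k(k+1)/2}$. Then \eqref{vas} holds with
\begin{gather*}
A_0=\frac\mu2\sum_{k\in\mathbb Z}(-1)^k\rho^{k^2}\approx0.27731,\\
A_1=\frac{5(\sqrt5+2)J}{\sqrt{2\pi}}\approx3.7141,\qquad
A_2=\frac{5(\sqrt5-2)J}{\sqrt{2\pi}}\approx0.20698 .
\end{gather*}
\end{prop}

\begin{proof}
Put $x=y=t$. By \eqref{inv}, $\xi=(1-\delta)/(1+\delta)$ with $\delta=\sqrt{(1-5t^2)/(1-t^2)}$. In the unit disc slit outwards from $\pm1/\sqrt5$, the radicand avoids $(-\infty,0]$, so $\xi$ is analytic there. The sum in \eqref{Usym} is analytic in $(\xi,q)$ for $|q|<1$. Hence $U(t)$ is analytic in the slit disc, and $\rho$ is the only possible pole of \eqref{len} in it.

At $t=\rho$ we have $\xi=\rho$, so the numerator of \eqref{len} equals $\sqrt2\sum_{k\in\mathbb Z}(-1)^k\rho^{k^2}$. The denominator is asymptotic to $2\sqrt2\rho(1-t/\rho)$. The pole therefore contributes $A_0\mu^n$.

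Near $\tau=\pm1/\sqrt5$, the function $\xi=1-\sqrt{10}\,\epsilon+\cdots$ is a convergent series in $\epsilon$. The $\xi$-derivative of \eqref{Usym} at $\xi=1$, $q=1/5$ is $J$. Thus \eqref{len} has $f_{-1}=0$ and
\[
f_1=\frac{2\tau\sqrt{10}\,J}{1-2\tau-\tau^2}=-5\sqrt2\,(\sqrt5\pm2)J .
\]
Subtract the pole and apply \eqref{transfer}.
\end{proof}

\begin{corollary}
For every $p>0$ the limit of $v_{p,n}/\mu^n$ exists. For $p\ge1$ it lies in $[A_0,\mu/2]$.
\end{corollary}

\begin{proof}
The numerator of \eqref{len} is positive for $0\le t<\rho$. Since $U$ and $D$ have non-negative coefficients, the numerator converges absolutely at $t=\rho$. The sequence $\rho^n[t^n](1-2t-t^2)^{-1}$ converges, so the limit exists by dominated convergence. The bounds follow from $v_{1,n}\le v_{p,n}\le c_n$.
\end{proof}

\subsection{A finite formula}

The same substitution gives a formula for every endpoint, with a proof by reflection that involves no infinite series. This subsection is not used elsewhere in the paper.

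\begin{prop}\label{finite}
In $\mathcal V_1$, for $|h|\le n$,
\[
g_n(h)=\frac{y^h}{(1-q)^n}\sum_{k=-n}^{n}(-1)^kq^{k(k-1)/2}\,[s^{n+k}]\,(1+s)^{n+h}(1+qs)^{n-h}.
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be the $\mathbb Q(y)$-linear map on Laurent polynomials in $s$ with $\Lambda(s^k)=(-1)^kq^{k(k-1)/2}$. By \eqref{sub} and \eqref{table}, the claim is that $g_n(h)=\Lambda(\lambda^nz^h)$. This holds for $n=0$. For $|h|\le n+1$, equation~\eqref{geo} gives
\[
\sum_{j=-n}^{n}y^{|h-j|}\lambda^nz^j=\lambda^{n+1}z^h-y^{n-h}\alpha(\lambda z)^n-y^{n+h}\beta(\lambda/z)^n .
\]
By \eqref{rec}, the claim follows by induction if $\Lambda$ annihilates the last two terms. They are constant multiples of $s^{-n}(1+s)^{2n+1}$ and $(qs)^{-n-1}(1+qs)^{2n+1}$, whose images are
\[
\sum_k(-1)^k\binom{2n+1}{n+k}q^{k(k-1)/2}\qquad\text{and}\qquad
\sum_k(-1)^k\binom{2n+1}{n+1+k}q^{k(k+1)/2}.
\]
The reflections $k\mapsto1-k$ and $k\mapsto-1-k$ show that both sums vanish.
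\end{proof}

For $h=n$ this is $y^n$ times the Touchard--Riordan polynomial, in agreement with \cite{Rubey,Poz}.

\section{Solving the asymmetric case}

\subsection{The generating function}\label{asymsol}

Again put $\Phi(s)=U(\phi(s))/(1+s)$, and define a power series $S$ by
\[
D(\psi(s))=(1+s)(1+qs)S(qs).
\]
Equation~\eqref{e2}, with $s$ replaced by $s/q$, and equation~\eqref{e3} read
\begin{equation}\label{pair}
s\,\Phi(s)=1-(1+s)S(s),\qquad \Phi(s)=1-qs(1+s)S(qs).
\end{equation}
Eliminating $\Phi$ gives
\[
S(s)=\frac{1-s}{1+s}+qs^2S(qs).
\]
After $k$ iterations the remainder is $q^{k^2}s^{2k}S(q^ks)=O(s^{2k})$. Therefore
\begin{equation}\label{S}
S(s)=\sum_{k\ge0}\frac{1-q^ks}{1+q^ks}\,q^{k^2}s^{2k}.
\end{equation}

\begin{prop}\label{asym}
The generating function of paths in $\mathcal W_1$ is given by \eqref{G} with
\begin{equation}\label{UD}
U(x)=\frac{1+\xi}{\xi}\bigl(1-(1+\xi)S(\xi)\bigr),\qquad
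D(x)=(1+\eta)(1+q\eta)S(q\eta).
\end{equation}
In particular, with $q=t^2$,
\begin{equation}\label{W}
\sum_{n\ge0}w_{1,n}t^n=\frac1{1-2t-t^2}
\left(1-\frac{t^2}{P}+\frac{1-t^2}{t}\,S(P/t)-\frac{(1-t^2)Q}{t^3}\,S(Q/t)\right).
\end{equation}
\end{prop}

\begin{proof}
Set $s=\xi$ in the first equation of \eqref{pair}, and $s=\eta$ in the definition of $S$. This gives \eqref{UD}. At $x=y=t$, equation~\eqref{inv} gives $(1+\xi)^2/\xi=(1-t^2)/t^2$ and $(1+\eta)(1+q\eta)=(1-t^2)\eta/t$. Substituting in \eqref{len} gives \eqref{W}.
\end{proof}

Paths that are empty or end with an east step are counted by $1+t\sum_n w_{1,n}t^n$. Since $2t^3/P=1-3t^2+\sqrt{(1-t^2)(1-5t^2)}$, this series is exactly the three-term expression of \cite[Proposition~5.1]{JPR}.

\subsection{Asymptotics}

We treat $S$ as a single analytic function of $(s,q)$ on $|s|<1$, $|q|<1$, where \eqref{S} converges locally uniformly. No estimates for its individual terms are then needed.

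\begin{prop}\label{asymas}
Equation~\eqref{was} holds with $B_0=E\sqrt{2\mu^3/\pi}\approx0.2186939$, where
\[
E=\sum_{k\ge1}\rho^{2k(k+1)}\,\frac{(2k+1)(1-\rho^{4k+2})-2\rho^{2k+1}}{(1+\rho^{2k+1})^2}.
\]
\end{prop}

\begin{proof}
Put $x=y=t$. The paths counted by $U$ also lie in $\mathcal V_1$ and end on its upper wall. By Section~\ref{symasec}, $U(t)$ is therefore analytic for $|t|<1/\sqrt5$, and this disc contains $\rho$.

By \eqref{PQ}, $\eta$ is analytic in the unit disc slit along $[\rho,1)$. Near $\rho$ it is a convergent series in $\epsilon=(1-t/\rho)^{1/2}$, with
\[
t^2\eta=Q/t=\rho-2\sqrt\rho\,\epsilon+O(\epsilon^2).
\]
As $\eta$ has non-negative coefficients, $|t^2\eta|\le\rho$ for $|t|\le\rho$. By continuity, $|t^2\eta|<1$ in a slightly larger slit disc. By \eqref{UD}, $D(t)$ is analytic there and is a convergent series in $\epsilon$ near $\rho$.

At $t=\rho$ we have $P/t=Q/t=\rho$, so the bracket in \eqref{W} vanishes. Only its last term is singular at $\rho$. This term is $-(1-t^2)t^{-2}\,sS(s)$ evaluated at $s=Q/t$. Differentiating \eqref{S} shows that the $s$-derivative of $sS(s)$ at $s=\rho$, $q=\rho^2$ is $E$; the term $k=0$ vanishes because $1-\rho^2=2\rho$. So the bracket is $4\sqrt\mu\,E\epsilon+O(\epsilon^2)$.

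Finally, $1-2t-t^2=2\sqrt2\rho\,\epsilon^2+O(\epsilon^4)$. Hence \eqref{transfer} applies to \eqref{W} with $f_{-1}=\sqrt2\,\mu^{3/2}E$, and $4^{-n}\binom{2n}{n}=(\pi n)^{-1/2}(1+O(1/n))$ gives \eqref{was}.
\end{proof}

\section{Conclusions}

We have recovered the growth constants, generating functions and asymptotics of \cite{JPR}. The exact solution of both wedges consists of the geometric sum \eqref{geo}, the substitution \eqref{sub}, and one first order recurrence for each wedge.

Equation~\eqref{step} holds for every slope, but the substitution is special to $p=1$. For integers $p\ge2$, the arguments $z^{\pm p}/\lambda$ are no longer values of one function $\phi$ at $s$ and $qs$ in the manner of \eqref{table}, and we do not obtain explicit generating functions for those wedges.

\end{document}
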